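\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\renewcommand{\uppercasenonmath}[1]{}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf R\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\DI}{\mathcal{DI}}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathbf D}
\newcommand{\K}{\mathbf K}
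\newcommand{\p}{\mathfrak p}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}
\begin{center}
{\large\bf Gorenstein and Ding injectivity over finite extensions\\ of arbitrary rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\begin{quote}
For an arbitrary ring $B$, we prove that Gorenstein and Ding injective modules over $B[x,y]/(x,y)^2$ are the same precisely when the absolutely pure $B$-modules lie in the localizing subcategory of $\K(\Inj B)$ generated by the injective modules. This removes all hypotheses from a theorem of Dai and Hu. We also decide when the two classes agree over $B\otimes_K\Lambda$, for every finite projective algebra $\Lambda$ over a Noetherian base $K$ of finite global dimension, and over every finite projective algebra over a commutative Ding--Chen ring. As applications, the classes agree over all rings of cardinality less than $\aleph_\omega$, and they differ over a commutative coherent local domain of cardinality $\aleph_\omega$.
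\end{quote}

\section{Introduction}

A module is Gorenstein injective if it is a cycle of an exact complex $J$ of injective modules such that $\Hom(E,J)$ is exact for all injective $E$ (see \cite{EJ95}). It is Ding injective if $J$ can be chosen so that this holds for all absolutely pure $E$ (see \cite{MD08,Gil10}). We denote these classes of left $R$-modules by $\GI(R)$ and $\DI(R)$, and the injective modules by $\Inj R$. The inclusion $\DI(R)\subseteq\GI(R)$ is an equality for left Noetherian rings and for Ding--Chen rings (see \cite[Corollary 4.3]{Gil17}).

Dai and Hu found the first coherent ring for which the inclusion is strict. Their main theorem concerns $R=B[x,y]/(x,y)^2$ with $B$ commutative and Ding--Chen. It states that $\DI(R)=\GI(R)$ if and only if the injective modules generate the derived category $\D(B)$ (see \cite[Theorem 1.1]{DH26}). We ask what happens for other rings $B$, and for other finite extensions of $B$.

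For general $B$ the derived category gives the wrong answer (see Remark~\ref{rem:rickard}). It has to be replaced by the homotopy category $\K(\Inj B)$ of complexes of injective modules. We write $\Loc_{\K}(\Inj B)$ and $\Loc_{\D}(\Inj B)$ for the localizing subcategories of $\K(\Inj B)$ and $\D(B)$ generated by the injective modules. Modules and bounded complexes are viewed in $\K(\Inj B)$ through their injective resolutions. A complex $U$ of injective $B$-modules, exact or not, is called \emph{Inj-acyclic} if $\Hom_B(E,U)$ is exact for all injective $E$, and \emph{FP-acyclic} if $\Hom_B(L,U)$ is exact for all absolutely pure $L$. An algebra over a commutative ring $K$ is called \emph{finite projective} if it is finitely generated, projective and faithful as a $K$-module.

\begin{thm}\label{thm:main}
Let $B$ be any ring, and put $R=B[x,y]/(x,y)^2$. The following are equivalent:
\begin{enumerate}
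\item\label{c:eq} $\DI(R)=\GI(R)$.
\item\label{c:ac} Every Inj-acyclic complex over $B$ is FP-acyclic.
\item\label{c:gen} Every absolutely pure $B$-module lies in $\Loc_{\K}(\Inj B)$.
\item\label{c:all} $\DI(B\otimes_K\Lambda)=\GI(B\otimes_K\Lambda)$ whenever $B$ is an algebra over a commutative ring $K$ and $\Lambda$ is a finite projective $K$-algebra.
\end{enumerate}
If $B$ is Ding--Chen, commutative or not, these conditions are equivalent to $\Loc_{\D}(\Inj B)=\D(B)$.
\end{thm}

Thus the theorem of Dai and Hu is a special case, and by (\ref{c:all}) the square-zero extension is a test for all finite projective extensions at once. We next treat these extensions one at a time. For a finite projective $K$-algebra $\Lambda$ and $\p\in\Spec K$, let $k(\p)$ be the residue field and $\Lambda(\p)=k(\p)\otimes_K\Lambda$ the fibre. Put
$$
Z(\Lambda/K)=\{\p:\Lambda(\p)\text{ has infinite right self-injective dimension}\}.
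$$
For commutative $\Lambda$, this is the set of primes with non-Gorenstein fibre.

\begin{thm}\label{thm:regular}
Let $K$ be a commutative Noetherian ring of finite global dimension, $\Lambda$ a finite projective $K$-algebra and $B$ any $K$-algebra. Put $R=B\otimes_K\Lambda$. Then $\DI(R)=\GI(R)$ if and only if both of the following hold:
\begin{enumerate}
\item[\textup{(a)}] $\DI(B)=\GI(B)$.
\item[\textup{(b)}] $k(\p)\otimes^{\mathbf L}_KL\in\Loc_{\K}(\Inj B)$ for every $\p\in Z(\Lambda/K)$ and every absolutely pure $B$-module $L$.
\end{enumerate}
\end{thm}

When $K$ is a field, this divides all finite-dimensional algebras $\Lambda$ into two kinds. If $\Lambda$ has finite right self-injective dimension, then $\DI=\GI$ holds over $B\otimes_K\Lambda$ exactly when it holds over $B$. Otherwise it holds exactly when $B$ satisfies the conditions of Theorem~\ref{thm:main}.

For the rings $B$ considered in \cite{DH26}, no restriction on the base is needed.

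\begin{thm}\label{thm:dc}
Let $B$ be a commutative Ding--Chen ring and $R$ any finite projective $B$-algebra. Then $\DI(R)=\GI(R)$ if and only if $\Loc_{\D}(\Inj B)$ contains every complex whose localizations at the primes outside $Z(R/B)$ are exact.
\end{thm}

One case is left open. If $K$ has infinite global dimension and $B$ is not commutative Ding--Chen, then Theorem~\ref{thm:main} gives a sufficient condition for $\DI=\GI$ over $B\otimes_K\Lambda$, but we do not obtain a characterization.

The first application is a lower bound for the size of a ring with $\DI\ne\GI$. For coherent rings it was observed in \cite[Section 1]{DH26}.

\begin{cor}\label{cor:small}
Every ring $B$ of finite left pure global dimension satisfies the conditions of Theorem~\ref{thm:main}. In particular, $\DI(B)=\GI(B)$ for every ring $B$ of cardinality less than $\aleph_\omega$.
\end{cor}

The example of \cite[Corollary 1.3]{DH26} is zero-dimensional, and all its local rings are Artinian. It therefore leaves open whether $\DI=\GI$ holds over coherent local rings or coherent domains. The second application answers both questions.

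\begin{cor}\label{cor:domain}
For every field $k$, there are commutative coherent $k$-algebras $R_1$ and $R_2$ with $\DI(R_i)\ne\GI(R_i)$ such that $R_1$ is a local domain and $R_2$ is a domain of Krull dimension one. If $k$ is countable, both have cardinality $\aleph_\omega$.
\end{cor}

The ring $R_1$ is a finite projective algebra over a ring which is not Ding--Chen, and it is not a square-zero extension. So it uses both directions in which Theorem~\ref{thm:regular} extends \cite{DH26}.

The main new step is Proposition~\ref{prop:test}, which transfers acyclicity along a finite projective extension without any coherence assumption. To produce totally acyclic complexes, we combine a complex over $\Lambda$ with a complex over $B$. This was done for $k[x,y]/(x,y)^2$ by Zhang \cite{Zha26} and in \cite[Proposition 3.5]{DH26}. In place of their periodic complex we use a mapping cone of the kind introduced by Rickard in the proof of \cite[Theorem 4.3]{Ric19}. The Ext computation behind Corollary~\ref{cor:domain} follows the cardinal induction of \cite[Proposition 4.3]{DH26}.

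Section~\ref{sec:prelim} collects the tools we need. The three theorems are proved in Section~\ref{sec:proofs}, and the two corollaries in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

Unless we say otherwise, modules are left modules and complexes are unbounded cochain complexes. Hom complexes are totalized by products.

\subsection{Gorenstein and Ding injective modules}
A module is \emph{absolutely pure} if it is pure in every module containing it, or equivalently, if it is a pure submodule of an injective module. A complex of injective modules is \emph{totally acyclic} if it is exact and Inj-acyclic, and \emph{Ding acyclic} if it is exact and FP-acyclic. For an exact complex $J$ of injective modules we have $H^{n+1}\Hom(L,J)\cong\Ext^1(L,Z^nJ)$. Hence $\DI(B)=\GI(B)$ if and only if every totally acyclic complex over $B$ is Ding acyclic.

For a complex $U$ of injective $B$-modules, let $\W(U)$ be the class of complexes $X$ for which $\Hom_B(X,U)$ is exact. This class is closed under shifts, direct sums and direct summands. If it contains two terms of a short exact sequence of complexes, it contains the third. It contains all contractible complexes and all bounded below exact complexes. A complex $X$ is \emph{pure acyclic} if $\Hom_B(F,X)$ is exact for all finitely presented $F$. The next lemma is known (see \cite[Section 3]{Gil17} and \cite[Theorem 5.4]{Sto14}); we recall the proof.

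\begin{lem}\label{lem:closure}
The class $\W(U)$ is closed under direct limits and contains all pure acyclic complexes. If $\cdots\to M_1\to M_0\to M\to0$ is a pure acyclic complex and all $M_i$ lie in $\W(U)$, then $M\in\W(U)$.
\end{lem}
\begin{proof}
In the category of complexes, $\W(U)$ is the left $\Ext^1$-orthogonal of the shifts of $U$. By Eklof's lemma it is closed under transfinite extensions. For direct limits it suffices to treat a continuous well-ordered system $(X_\beta)_{\beta<\lambda}$ in $\W(U)$, with $\lambda$ a limit ordinal. For $\alpha\le\lambda$, let $N_\alpha$ be the kernel of $\bigoplus_{\beta<\alpha}X_\beta\to\varinjlim_{\beta<\alpha}X_\beta$. These kernels form a continuous chain, and $N_\alpha\in\W(U)$ for $\alpha<\lambda$. Hence the quotients $N_{\alpha+1}/N_\alpha$ lie in $\W(U)$, and so do $N_\lambda$ and $\varinjlim X_\beta$.

A map from a bounded complex $C$ of finitely presented modules to a pure acyclic complex $X$ is null-homotopic, so it factors through the cone of $1_C$. By \cite[Lemma 4.1]{CB94}, $X$ is a direct limit of contractible complexes. Thus $X\in\W(U)$.

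Finally, $\cdots\to M_1\to M_0$ is the union of its bounded subcomplexes $M_n\to\cdots\to M_0$, so it lies in $\W(U)$. The augmented complex lies there too, and hence so does $M$.
\end{proof}

A \emph{Ding--Chen ring} is a two-sided coherent ring of finite FP-injective dimension over itself on each side. Over such a ring $B$,
\begin{equation}\label{eq:dc}
\text{a complex of injective modules is FP-acyclic if and only if it is exact.}
\end{equation}
The ``if'' part is \cite[Corollary 4.3]{Gil17}. The converse holds because $B$ has a finite coresolution by absolutely pure modules.

\subsection{Derived and homotopy categories}
The category $\K(\Inj B)$ has coproducts and is well generated (see \cite[Theorem 3.13]{Nee14}), as is $\D(B)$. For a \emph{set} $\mathcal S$ of objects of a well generated category, $\Loc(\mathcal S)={}^\perp(\mathcal S^\perp)$, where orthogonals are taken with respect to morphisms of all degrees (see \cite[Theorem 7.2.1 and Proposition 4.9.1]{Kra10}).

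\begin{lem}\label{lem:orth}
A bounded complex $X$ of $B$-modules lies in $\Loc_{\K}(\Inj B)$ if and only if $\Hom_B(X,U)$ is exact for all Inj-acyclic $U$. If $B$ is Ding--Chen, then an object $X$ of $\D(B)$ lies in $\Loc_{\D}(\Inj B)$ if and only if $\RHom_B(X,U)=0$ for all Inj-acyclic $U$.
\end{lem}
\begin{proof}
Put $\lambda=2^{|B|+\aleph_0}$, and let $\mathcal S$ represent the injective modules of cardinality at most $\lambda$. A module of cardinality at most $\lambda$ embeds in $\Hom_{\mathbb Z}(B,G)$ for a divisible group $G$ with $|G|\le\lambda$, so its injective envelope has cardinality at most $\lambda$. Every injective module is therefore a directed union of copies of members of $\mathcal S$. By Lemma~\ref{lem:closure}, $U$ is Inj-acyclic as soon as $\mathcal S\subseteq\W(U)$. Thus $\mathcal S^\perp=(\Inj B)^\perp$ in $\K(\Inj B)$, and
$$
\Loc(\mathcal S)\subseteq\Loc_{\K}(\Inj B)\subseteq{}^\perp(\mathcal S^\perp)=\Loc(\mathcal S).
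$$
The cone of a bounded below injective resolution $X\to I$ lies in every $\W(U)$, so $\Hom_B(I,U)\to\Hom_B(X,U)$ is a quasi-isomorphism. This proves the first assertion.

Let $B$ be Ding--Chen. Apply \eqref{eq:dc} to the cone of a K-injective resolution of $U$ with injective terms. It shows that
\begin{equation}\label{eq:rhom}
\Hom_B(E,U)\simeq\RHom_B(E,U)
\end{equation}
for every injective $E$ and every complex $U$ of injective modules. So in $\D(B)$ both $\mathcal S^\perp$ and $(\Inj B)^\perp$ consist of the objects represented by Inj-acyclic complexes, and the same argument applies.
\end{proof}

For a commutative Noetherian ring $K$ and $X\in\D(K)$, let $\supp X$ be the set of primes $\p$ with $k(\p)\otimes_K^{\mathbf L}X\ne0$. By Neeman's theorem \cite[Theorem 2.8]{Nee92}, $X\in\Loc(\mathcal S)$ if and only if $\supp X\subseteq\bigcup_{S\in\mathcal S}\supp S$. In particular, the residue fields generate $\D(K)$. If $K$ has finite global dimension, then every complex of projective $K$-modules is K-projective, and every exact one is contractible.

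\subsection{Finite projective extensions}\label{sub:ext}
Let $K$ be a commutative ring, $\Lambda$ a finite projective $K$-algebra and $B$ a $K$-algebra. Put $R=B\otimes_K\Lambda$ and $\omega=\Hom_K(\Lambda,K)$. The left $\Lambda$-module $\omega$ is finitely generated projective over $K$. It is finitely presented over $\Lambda$, as the first two terms of its bar resolution show. Its fibre $\omega(\p)$ is the dual of the right regular $\Lambda(\p)$-module. Hence $\p\in Z(\Lambda/K)$ if and only if $\omega(\p)$ has infinite projective dimension over $\Lambda(\p)$.

For a $B$-module $L$ and an $R$-module $M$, put
$$
\Cof L=\Hom_B(R,L)\cong\omega\otimes_KL,\qquad \nu M=\Hom_\Lambda(\omega,M).
$$
The functor $\Cof$ is exact and right adjoint to restriction. The functor $\nu$ is right adjoint to $\Cof$:
\begin{equation}\label{eq:adj}
\Hom_R(\Cof L,M)\cong\Hom_B(L,\nu M).
\end{equation}
So both functors preserve injective modules. Both commute with direct limits. An additive functor which commutes with direct limits preserves pure exact sequences, since these are the direct limits of split ones. Hence $\Cof$ and $\nu$ preserve absolutely pure modules.

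Let $P$ be a complex of flat right $\Lambda$-modules and $U$ a complex of injective $B$-modules. The isomorphism $\Hom_R(M,\Hom_K(P,U))\cong\Hom_B(P\otimes_\Lambda M,U)$ shows that $\Hom_K(P,U)$ is a complex of injective $R$-modules. Moreover,
\begin{equation}\label{eq:nu}
\nu\Hom_K(P,U)\cong\Hom_K(P\otimes_\Lambda\omega,U).
\end{equation}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:regular} and \ref{thm:dc}}\label{sec:proofs}

We keep the notation of Subsection~\ref{sub:ext}. We first show that $\nu$ detects both kinds of acyclicity, and then construct exact complexes $J$ with prescribed $\nu J$.

\begin{prop}\label{prop:test}
A complex $J$ of injective $R$-modules is Inj-acyclic if and only if $\nu J$ is Inj-acyclic over $B$. It is FP-acyclic if and only if $\nu J$ is FP-acyclic over $B$.
\end{prop}
\begin{proof}
Both ``only if'' parts follow from \eqref{eq:adj}. Every $R$-module $M$ embeds in $\Cof E$, where $E$ is an injective envelope of $M$ over $B$. The embedding splits if $M$ is injective, which proves the first assertion.

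Suppose that $\nu J$ is FP-acyclic, and let $M$ be absolutely pure over $R$. We claim that the counit $\varepsilon_M:\Cof\nu M\to M$ is a pure epimorphism. Fix a finitely presented $R$-module $F$, and let $\Theta(N)$ be the cokernel of $\Hom_R(F,\varepsilon_N)$. The functor $\Theta$ is additive and commutes with direct limits. Since the embedding $M\to\Cof E$ is pure, $\Theta(M)$ embeds in $\Theta(\Cof E)$. The latter is zero, because $\varepsilon_{\Cof E}$ is a split epimorphism by the triangle identity. This proves the claim.

The $B$-module $\nu M$ is absolutely pure. The kernel of $\varepsilon_M$ is pure in the absolutely pure module $\Cof\nu M$, so it is absolutely pure as well. Repeating the construction gives a pure acyclic complex
$$
\cdots\longrightarrow\Cof L_1\longrightarrow\Cof L_0\longrightarrow M\longrightarrow0
$$
with every $L_i$ absolutely pure over $B$. By \eqref{eq:adj}, each $\Cof L_i$ lies in $\W(J)$. Lemma~\ref{lem:closure} gives $M\in\W(J)$.
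\end{proof}

The next lemma also follows from the work of Iyengar and Krause \cite{IK06}. We give a direct proof with Rickard's cone.

\begin{lem}\label{lem:cone}
Let $\p\in Z(\Lambda/K)$. There is an exact complex $\bar P$ of projective right $\Lambda(\p)$-modules such that $\bar P\otimes_\Lambda\omega$ is not exact.
\end{lem}
\begin{proof}
Let $G$ be a projective resolution of the right $\Lambda(\p)$-module $S=\Lambda(\p)/\operatorname{rad}\Lambda(\p)$, and let $\bar P$ be the cone of
$$
\iota:\bigoplus_{n\ge0}G[-n]\longrightarrow\prod_{n\ge0}G[-n].
$$
Over a finite-dimensional algebra, products of projective modules are projective. Both sides have cohomology $S$ in each nonnegative degree and none elsewhere, and $\iota$ is a quasi-isomorphism. So $\bar P$ is an exact complex of projective modules. Tensoring with the finitely presented module $\omega$ preserves products. Hence $H^0(\iota\otimes\omega)$ is the inclusion
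$$
\bigoplus_{n\ge0}\Tor_n^{\Lambda(\p)}(S,\omega(\p))\longrightarrow\prod_{n\ge0}\Tor_n^{\Lambda(\p)}(S,\omega(\p)).
$$
All these Tor groups are nonzero, since $\omega(\p)$ has infinite projective dimension. Thus the inclusion is not surjective.
\end{proof}

\begin{prop}\label{prop:nec}
Suppose that $K$ is Noetherian of finite global dimension and that $\DI(R)=\GI(R)$. Then
\begin{equation}\label{eq:van}
\RHom_K(k(\p),\Hom_B(L,U))=0
\end{equation}
for every $\p\in Z(\Lambda/K)$, every absolutely pure $B$-module $L$ and every Inj-acyclic complex $U$ over $B$.
\end{prop}
\begin{proof}
Let $d$ be the global dimension of $K$, and take $\bar P$ from Lemma~\ref{lem:cone}. Each term of $\bar P$ is a summand of $V\otimes_K\Lambda$ for a $k(\p)$-vector space $V$. This module has projective dimension at most $d$ over $\Lambda$, and
$$
\Tor_i^\Lambda(V\otimes_K\Lambda,\omega)\cong\Tor_i^K(V,\omega)=0\qquad(i>0).
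$$
So there is an exact sequence of complexes $0\to P_d\to\cdots\to P_0\to\bar P\to0$, where each $P_i$ is a complex of projective right $\Lambda$-modules, and it stays exact under $-\otimes_\Lambda\omega$. Let $P$ be the total complex of $P_d\to\cdots\to P_0$. Then $P$ is exact, and $Q=P\otimes_\Lambda\omega$ is quasi-isomorphic to $\bar P\otimes_\Lambda\omega$. The latter is a nonexact complex of $k(\p)$-vector spaces. Hence a shift of $k(\p)$ is a summand of $Q$ in $\D(K)$.

Put $J=\Hom_K(P,U)$. The terms of $P$ and $Q$ are projective over $K$. Thus $P$ is contractible over $K$, so $J$ is exact, and $Q$ is K-projective. By \eqref{eq:nu}, for every $B$-module $N$,
$$
\Hom_B(N,\nu J)\cong\Hom_K(Q,\Hom_B(N,U))\simeq\RHom_K(Q,\Hom_B(N,U)).
$$
Taking $N$ injective shows that $\nu J$ is Inj-acyclic. By Proposition~\ref{prop:test}, $J$ is totally acyclic. It is therefore Ding acyclic, and $\nu J$ is FP-acyclic. Taking $N=L$ gives \eqref{eq:van}.
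\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
(\ref{c:eq})$\Rightarrow$(\ref{c:ac}). Take $K=\mathbb Z$ and $\Lambda=\mathbb Z[x,y]/(x,y)^2$. Every fibre is a commutative local Artinian ring with two-dimensional socle, so $Z(\Lambda/K)=\Spec K$. Since the residue fields generate $\D(K)$, Proposition~\ref{prop:nec} shows that $\Hom_B(L,U)$ is exact whenever $U$ is Inj-acyclic and $L$ is absolutely pure.

(\ref{c:ac})$\Rightarrow$(\ref{c:all}). If $J$ is totally acyclic over $B\otimes_K\Lambda$, then $\nu J$ is Inj-acyclic, hence FP-acyclic. By Proposition~\ref{prop:test}, $J$ is Ding acyclic.

The implication (\ref{c:all})$\Rightarrow$(\ref{c:eq}) is clear, and (\ref{c:ac})$\Leftrightarrow$(\ref{c:gen}) follows from Lemma~\ref{lem:orth}. If $B$ is Ding--Chen, then by \eqref{eq:dc} condition (\ref{c:ac}) says that $\RHom_B(B,U)=0$ for all Inj-acyclic $U$. By Lemma~\ref{lem:orth} this means $B\in\Loc_{\D}(\Inj B)$, that is, $\Loc_{\D}(\Inj B)=\D(B)$.
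\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:regular}]
Let $F_\p$ be a bounded projective resolution of $k(\p)$ over $K$. We have $\Hom_B(F_\p\otimes_KL,U)\cong\Hom_K(F_\p,\Hom_B(L,U))$. By Lemma~\ref{lem:orth}, condition (b) is therefore equivalent to the conclusion of Proposition~\ref{prop:nec}.

Assume $\DI(R)=\GI(R)$. Then (b) holds by that proposition. Let $U$ be totally acyclic over $B$. The complex $\Cof U$ is exact, and $\nu\Cof U\cong\Hom_K(\omega,U)$ is a summand of a finite sum of copies of $U$. By Proposition~\ref{prop:test}, $\Cof U$ is totally acyclic. It is then Ding acyclic, so $\Hom_K(\omega,U)$ is FP-acyclic. As $\omega$ is a projective generator over $K$, the complex $U$ is a summand of a finite sum of copies of $\Hom_K(\omega,U)$. Thus $U$ is Ding acyclic, which proves (a).

Conversely, assume (a) and (b). Let $J$ be totally acyclic over $R$, so that $U=\nu J$ is Inj-acyclic. Let $L$ be absolutely pure over $B$. By Proposition~\ref{prop:test}, we must show that $\Hom_B(L,U)$ is exact. For this it suffices to prove \eqref{eq:van} for all primes $\p$ of $K$. For $\p\in Z(\Lambda/K)$ this is (b).

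Let $\p\notin Z(\Lambda/K)$, and put
$$
U'=\Hom_K(F_\p,U)\cong\Hom_\Lambda(F_\p\otimes_K\omega,J).
$$
This is an Inj-acyclic complex of injective $B$-modules. We show that it is exact. The module $\omega(\p)$ has finite projective dimension over $\Lambda(\p)$, hence over $\Lambda$. So there is a quasi-isomorphism $G\to F_\p\otimes_K\omega$ from a bounded complex $G$ of projective $\Lambda$-modules. Its cone $C$ is bounded and contractible over $K$. Hence $B\otimes_KC$ is a bounded exact complex, and $\Hom_\Lambda(C,J)\cong\Hom_R(B\otimes_KC,J)$ is exact. The complex $\Hom_\Lambda(G,J)$ is exact because $J$ is. Thus $U'$ is totally acyclic. By (a), $\Hom_B(L,U')$ is exact, and this is \eqref{eq:van}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dc}]
We can write $R=B\otimes_K\Lambda$, where $K\subseteq B$ is a finitely generated subring and $\Lambda$ is a finite projective $K$-algebra. Indeed, let $K$ be generated by the entries of an idempotent matrix defining the $B$-module $R$, together with the coordinates of the multiplication and the unit. Put $Z=Z(\Lambda/K)$ and $\omega_R=\Hom_B(R,B)\cong B\otimes_K\omega$. Injective dimensions of finite-dimensional modules are unchanged by field extension, so $Z(R/B)$ is the preimage of $Z$.

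We first show that $Z$ is closed. A resolution of $\omega$ by finitely generated projective $\Lambda$-modules splits over $K$, so its syzygies $\Omega^i$ are projective over $K$. If $\p\notin Z$, then some $\Omega^d(\p)$ is projective over $\Lambda(\p)$. The group $\Ext^1_\Lambda(\Omega^d,\Omega^{d+1})$ is the first cohomology of a complex of finitely generated projective $K$-modules whose fibre at $\p$ is exact in degree one. Hence it vanishes after inverting some $f\notin\p$, and $\omega_f$ has finite projective dimension over $\Lambda_f$. Conversely, if $f$ has this property, then every prime of $Z$ contains $f$. So $Z=V(f_1,\dots,f_r)$, where each $\omega_{f_i}$ has finite projective dimension over $\Lambda_{f_i}$. Consequently each $(\omega_R)_{f_i}$ has finite projective dimension over $R_{f_i}$, and hence over $R$.

Let $C$ be the Koszul complex on $f_1,\dots,f_r$ over $K$. The complexes of $B$-modules which are exact at the primes outside $Z(R/B)$ form $\Loc(B\otimes_KC)$ (see \cite[Proposition 6.1]{BN93}). By Lemma~\ref{lem:orth}, we must show that $\DI(R)=\GI(R)$ is equivalent to
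\begin{equation}\label{eq:kos}
\RHom_B(B\otimes_KC,U)=0\quad\text{for all Inj-acyclic }U.
\end{equation}

Assume \eqref{eq:kos}. Let $J$ be totally acyclic over $R$, and put $U=\nu J$. If $F$ is a free resolution of $B_{f_i}$ of length one, then $\Hom_B(F,U)\cong\Hom_R(F\otimes_B\omega_R,J)$. This complex is exact, since $F\otimes_B\omega_R$ is a bounded resolution of an $R$-module of finite projective dimension. The \v Cech complex on $f_1,\dots,f_r$ shows that $B\otimes_KC$ and the $B_{f_i}$ generate $\D(B)$. Thus $U$ is exact. By \eqref{eq:dc} and Proposition~\ref{prop:test}, $J$ is Ding acyclic.

Now assume $\DI(R)=\GI(R)$, and let $U$ be Inj-acyclic. By \eqref{eq:rhom}, we may suppose that $U$ is K-injective. Fix $\p\in Z$, put $\bar B=B\otimes_Kk(\p)$, and take $\bar P$ from Lemma~\ref{lem:cone}. The complex $X=\bar B\otimes_{k(\p)}\bar P$ of right $R$-modules is exact, and a shift of $\bar B$ is a summand of $X\otimes_R\omega_R$ in $\D(B)$. The terms of $X$ are summands of sums of copies of $\bar B\otimes_BR$, so they have no higher Tor with $\omega_R$.

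Choose an exact sequence of complexes $\cdots\to P_1\to P_0\to X\to0$, where each $P_i$ has projective terms. Let $P$ be the product totalization of $\cdots\to P_1\to P_0$. Its terms are flat, because $R$ is coherent, being finite projective over $B$. Tensoring with $\omega_R$ commutes with products. Hence, by the acyclic assembly lemma \cite[Lemma 2.7.3]{Wei94}, both $P\to X$ and $Q=P\otimes_R\omega_R\to X\otimes_R\omega_R$ are quasi-isomorphisms.

Put $J=\Hom_B(P,U)$. This complex of injective $R$-modules is exact, since $U$ is K-injective. Formula \eqref{eq:nu}, with $B$ as base ring, gives $\nu J\simeq\RHom_B(Q,U)$. For injective $E$, \eqref{eq:rhom} then yields
$$
\Hom_B(E,\nu J)\simeq\RHom_B(Q,\RHom_B(E,U))=0.
$$
So $J$ is totally acyclic, and hence Ding acyclic. By Proposition~\ref{prop:test} and \eqref{eq:dc}, $\nu J$ is exact. Therefore $\RHom_B(\bar B,U)=0$.

It follows that $\RHom_B(Y,U)=0$ for every $\bar B$-module $Y$, and so for every bounded complex $Y$ whose cohomology groups are $\bar B$-modules. This applies to $Y=B\otimes_KC_\p$, where $C_\p$ is the Koszul complex over $K_\p$ on generators of $\p$. We have $\supp C_\p=\{\p\}$ and $\supp C=Z$. By Neeman's theorem, $C$ lies in the localizing subcategory of $\D(K)$ generated by the $C_\p$ with $\p\in Z$. This proves \eqref{eq:kos}.
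\end{proof}

\section{Applications}\label{sec:appl}

Subsection~\ref{sub:small} verifies condition (\ref{c:ac}) of Theorem~\ref{thm:main} for small rings. Subsection~\ref{sub:domain} constructs domains for which condition (b) of Theorem~\ref{thm:regular} fails.

\subsection{Rings of small cardinality}\label{sub:small}

We use the definable closure of the injective modules, as \v Saroch and \v S\v tov\'\i\v cek do in \cite[Section 5]{SS20}.

\begin{proof}[\bf Proof of Corollary~\ref{cor:small}]
Let $U$ be Inj-acyclic, and let $\mathcal D$ be the smallest definable class containing $\Inj B$. It is closed under pure submodules, pure quotients and pure injective envelopes (see \cite[Section 3.4]{Pre09}).

Choose an injective module $E$ on which every pp-pair that is open on some injective module is open; a suitable product will do. For $M\in\mathcal D$, the modules $M\oplus E^{\mathbb N}$ and $E^{\mathbb N}$ have the same Baur--Monk invariants, so they are elementarily equivalent. Hence $M$ embeds purely in an ultrapower of $E^{\mathbb N}$. This ultrapower is a direct limit of injective modules, so it lies in $\W(U)$ by Lemma~\ref{lem:closure}. If $M$ is pure injective, the embedding splits and $M\in\W(U)$.

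An absolutely pure module $L$ lies in $\mathcal D$. Taking successive pure injective envelopes gives a coresolution of $L$ by pure injective modules in $\mathcal D$. This coresolution is finite by hypothesis, so $L\in\W(U)$. Thus condition (\ref{c:ac}) holds, and $\DI(B)=\GI(B)$. Finally, a ring of cardinality at most $\aleph_n$ has pure global dimension at most $n+1$ (see \cite{GJ81}).
\end{proof}

\begin{rem}\label{rem:rickard}
Let $B$ be a polynomial ring in countably infinitely many variables over a countable field. Then $B$ is coherent, and $\Loc_{\D}(\Inj B)\ne\D(B)$ by \cite[Theorem 3.5]{Ric19}. Nevertheless $B$ satisfies the conditions of Theorem~\ref{thm:main}, by Corollary~\ref{cor:small}. So the criterion of \cite[Theorem 1.1]{DH26} does not extend to commutative coherent rings as it stands.
\end{rem}

\subsection{Coherent domains over which the two classes differ}\label{sub:domain}

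Fix a field $k$. For $n\ge1$, let $Y_n$ be the one-point compactification of the discrete set $\aleph_n$, and put $X=\prod_{n\ge1}Y_n^{\aleph_n}$. Up to the omission of $n=0$, this is the spectrum of the von Neumann regular ring of \cite[Proposition 4.3]{DH26}. A coordinate $c$ of $X$ has \emph{level} $n$ if it takes values in $Y_n$. For such $c$ and $\alpha<\aleph_n$, put $O_{c,\alpha}=\{z\in X:z_c=\alpha\}$. Every clopen subset of $X$ is a Boolean combination of finitely many of these sets.

Let $A$ be the monoid algebra over $k$ of the locally constant functions $X\to\mathbb Z_{\ge0}$. For a clopen set $O$, let $t_O\in A$ be the monomial of its characteristic function, and put $\pi=t_X$. Each finite partition $\mathcal O$ of $X$ into nonempty clopen sets gives a polynomial subring $A_{\mathcal O}=k[t_O:O\in\mathcal O]$, and $A$ is the directed union of these. The transition maps are flat, being tensor products of maps $k[t]\to k[t_1,\dots,t_m]$, $t\mapsto t_1\cdots t_m$. Hence $A$ is a coherent domain.

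We consider two localizations of $A$. Let $B_1$ be the localization at the maximal ideal spanned by the monomials other than $1$. Let $B_2$ be obtained by inverting, in each $A_{\mathcal O}$, the polynomials not divisible by any variable; this condition is compatible with refinement. This is the Kaplansky--Jaffard--Ohm construction. The ring $B_2$ is a localization of $B_1$. It is a directed union of semilocal principal ideal domains in which $\pi$ is not a unit, so it is a B\'ezout domain of dimension one.

Put $N=B_2/\pi B_2\ne0$. For a clopen set $O\ne\emptyset,X$, the element $t_O+t_{X\setminus O}$ is a unit of $B_2$. Let $e_O\in N$ be the class of $t_{X\setminus O}/(t_O+t_{X\setminus O})$. Since $t_Ot_{X\setminus O}=\pi$, the following hold in $N$:
\begin{equation}\label{eq:idem}
e_O^2=e_O,\qquad e_{X\setminus O}=1-e_O,\qquad t_Oe_O=0,\qquad t_{X\setminus O}\in N^\times e_O.
\end{equation}
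A homeomorphism $g$ of $X$ acts on $A$, $B_2$ and $N$, with $g(t_O)=t_{g(O)}$ and $g(e_O)=e_{g(O)}$.

The algebra $T$ below adjoins solutions to large systems of congruences; compare Zelich's construction of nondescendable maps \cite{Zel24}.

\begin{prop}\label{prop:ext}
There is a faithfully flat $A$-algebra $T$ such that $\Ext_A^j(T,N)=0$ for all $j\ge0$. Consequently $\Ext^j_{B_i}(E,N)=0$ for $i=1,2$, all injective $B_i$-modules $E$ and all $j\ge0$.
\end{prop}
\begin{proof}
For each $n$, split $\aleph_n$ into two sets $I_n^+$ and $I_n^-$ of cardinality $\aleph_n$. For a coordinate $c$ of level $n$, put $b_{c,\alpha}=t_{X\setminus O_{c,\alpha}}$ if $\alpha\in I_n^+$, and $b_{c,\alpha}=0$ if $\alpha\in I_n^-$. Take an indeterminate $q_c$ for each coordinate $c$. For finite $F\subseteq\aleph_n$, put
$$
q_{c,F}=\Bigl(q_c-\sum_{\alpha\in F}b_{c,\alpha}\Bigr)\Big/\prod_{\alpha\in F}t_{O_{c,\alpha}}\in\Frac(A)[q_c].
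$$
The denominator divides $b_{c,\beta}$ for every $\beta\notin F$. Hence $q_{c,F}\in A[q_{c,F'}]$ for $F\subseteq F'$. Let $T$ be the $A$-algebra generated by all $q_{c,F}$. Let $T_n$ and $T_{<n}$ be the subalgebras generated by those with $c$ of level $n$ and of level less than $n$, respectively. All these algebras are directed unions of polynomial rings over $A$, so they are faithfully flat. Moreover, $T_{<n+1}\cong T_n\otimes_AT_{<n}$.

Fix $n\ge1$ and $j\ge0$, and put $V=\Ext_A^j(T_{<n},N)$. The main step is to prove that
\begin{equation}\label{eq:hom}
\Hom_A(T_n,V)=0.
\end{equation}
Let $A_n\subseteq A$ be spanned by the monomials depending only on coordinates of level less than $n$; thus $A_1=k[\pi]$. Then $T_{<n}=A\otimes_{A_n}T'$, where the flat $A_n$-algebra $T'$ is given by the same formulas. Both $A_n$ and $T'$ have $k$-dimension at most $\aleph_{n-1}$. So $T'$ has a resolution $P$ by free $A_n$-modules of rank at most $\aleph_{n-1}$, and $V=H^j\Hom_{A_n}(P,N)$ is an $N$-module.

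Let $G$ be the group of homeomorphisms of $X$ which leave the coordinates of level less than $n$ unchanged. It fixes $A_n$ pointwise. Hence it acts on $V$, with $g(av)=g(a)g(v)$ for $a\in N$. A cocycle is given by at most $\aleph_{n-1}$ elements of $N$, and each of these involves finitely many clopen sets. So for each $v\in V$ there is a set $\Sigma(v)$ of at most $\aleph_{n-1}$ pairs $(c,\alpha)$ with the following property: $v$ is fixed by every $g\in G$ such that $g(O_{c,\alpha})=O_{c,\alpha}$ for all $(c,\alpha)\in\Sigma(v)$.

Let $f:T_n\to V$ be $A$-linear. Since we may precompose $f$ with multiplication by any element of $T_n$, it suffices to show that $u=f(1)$ is zero. Choose distinct coordinates $c=c_0,c_1,c_2,\dots$ of level $n$ which do not occur in $\Sigma(u)$. Put $v=f(q_c)$, and write $e_\alpha$ for the idempotent of $O_{c,\alpha}$. We have $q_c-b_{c,\alpha}\in t_{O_{c,\alpha}}T_n$, so \eqref{eq:idem} gives
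$$
e_\alpha v\in N^\times e_\alpha u\quad(\alpha\in I_n^+),\qquad e_\beta v=0\quad(\beta\in I_n^-).
$$
Choose $\alpha\in I_n^+$ and $\beta\in I_n^-$ with $(c,\alpha),(c,\beta)\notin\Sigma(v)$. Exchanging $\alpha$ and $\beta$ in the coordinate $c$ is an element of $G$ which fixes $v$ and sends $e_\beta$ to $e_\alpha$. Hence $e_\alpha v=0$, and so $e_\alpha u=0$.

Both $\{\alpha\}\times Y_n^{\mathbb N}$ and $(Y_n\setminus\{\alpha\})\times Y_n^{\mathbb N}$ are homeomorphic to $Y_n^{\mathbb N}$. So there is $g\in G$ which changes only the coordinates $c_0,c_1,\dots$ and exchanges $O_{c,\alpha}$ with its complement. It fixes $u$, so $(1-e_\alpha)u=g(e_\alpha u)=0$. Thus $u=0$, which proves \eqref{eq:hom}.

We now show by induction that $\Ext_A^j(T_{<n},N)=0$ for $j<n-1$. For $n=1$ there is nothing to prove. If the assertion holds for $n$, then
$$
\RHom_A(T_{<n+1},N)\cong\RHom_A(T_n,\RHom_A(T_{<n},N))
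$$
has no cohomology below degree $n-1$. Its cohomology in degree $n-1$ is $\Hom_A(T_n,\Ext_A^{n-1}(T_{<n},N))$, which is zero by \eqref{eq:hom}. This completes the induction. For given $j$, apply $\Ext_A^*(-,N)$ to the exact sequence
$$
0\longrightarrow\bigoplus_{n\ge j+2}T_{<n}\longrightarrow\bigoplus_{n\ge j+2}T_{<n}\longrightarrow T\longrightarrow0
$$
which presents $T$ as a direct limit. It gives $\Ext_A^j(T,N)=0$.

Finally, an injective $B_i$-module $E$ embeds in $T\otimes_AE$, and so is a summand of it. Since
$$
\RHom_{B_i}(T\otimes_AE,N)\cong\RHom_{B_i}(E,\RHom_A(T,N))=0,
$$
the last assertion follows.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:domain}]
Let $\Lambda=k[\theta^3,\theta^4,\theta^5]\subseteq k[\theta]$ and $K=k[s]$, where $s=\theta^3$. Then $\Lambda$ is free over $K$ with basis $1,\theta^4,\theta^5$, and $\Lambda/s\Lambda\cong k[x,y]/(x,y)^2$. So $\p=(s)$ lies in $Z(\Lambda/K)$. Make $B_i$ a $K$-algebra by $s\mapsto\pi$, and put $R_i=B_i\otimes_K\Lambda$.

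The module $L=\Frac(B_2)/B_2$ is divisible over a B\'ezout domain, so it is absolutely pure over $B_2$. It is also absolutely pure over $B_1$, since $B_2$ is flat over $B_1$. Multiplication by $\pi$ on $L$ is surjective with kernel isomorphic to $N$. Thus $k(\p)\otimes_K^{\mathbf L}L\simeq N[1]$. By Proposition~\ref{prop:ext}, an injective resolution $U$ of $N$ over $B_i$ is Inj-acyclic, whereas $H^0\Hom_{B_i}(N,U)\ne0$. By Lemma~\ref{lem:orth}, condition (b) of Theorem~\ref{thm:regular} fails. Hence $\DI(R_i)\ne\GI(R_i)$.

The ring $R_i$ is finite free over the coherent ring $B_i$, so it is coherent. As $B_i$ is flat over $K$, the ring $R_i$ embeds in $\Frac(A)[\theta]/(\theta^3-\pi)$. This is a field, because $\pi$ is a nontrivial squarefree monomial in every $A_{\mathcal O}$ and hence is not a cube in $\Frac(A)$. So $R_i$ is a domain. The fibre of $R_1$ over the maximal ideal of $B_1$ is $k[x,y]/(x,y)^2$, so $R_1$ is local. The ring $R_2$ is integral over $B_2$, so it has dimension one. Since $X$ has $\aleph_\omega$ clopen subsets, $|R_i|=\aleph_\omega$ when $k$ is countable.
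\end{proof}

\begin{rem}
The ring $B_1$ is not Ding--Chen. A partition of $X$ into $m$ nonempty clopen sets gives a regular sequence $t_{O_1},\dots,t_{O_m}$ in $B_1$. Hence $\Ext^m_{B_1}(B_1/(t_{O_1},\dots,t_{O_m}),B_1)\ne0$ for every $m\ge1$.
\end{rem}

\end{document}
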